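\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Kd}{K^\diamond}
\newcommand{\Qd}{Q^\diamond}
\newcommand{\qd}{q^\diamond}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf Selection-Mutation Differential Equations:\\
Global Convergence under Rare Mutations\\ on Compact Strategy Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ackleh, Cleveland and Thieme proved that their selection-mutation model has a globally attracting equilibrium if mutations are small, the strategy space is finite, and one strategy is fittest. We extend this theorem to arbitrary compact strategy spaces and to several fittest strategies. The mutation kernel must satisfy a mixing condition near the fittest strategies, which is automatic in their setting. The total population size converges, and solutions approach a stable set of equilibria. This set is a single measure except in a degenerate case that we describe completely. No symmetry of the kernel and no spectral gap are needed. We also show that the unrestricted extension is false: on an interval, with logistic rates and a unique fittest strategy, arbitrarily rare mutations can sustain periodic solutions. For pure selection, we remove the assumption that the fittest strategy is superior at all population sizes.
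\end{abstract}

\section{Introduction}

Consider a population whose members carry strategies from a compact metric space $Q$, and let the finite Borel measure $\mu(t)$ describe its composition at time $t$. The selection-mutation model of Cleveland and Ackleh \cite{CA} reads
\begin{equation}\label{model}
\mu'(t)(E)=\int_Q B(s(t),q)\,\gamma(q)(E)\,\mu(t)(dq)-\int_E D(s(t),q)\,\mu(t)(dq)
\end{equation}
for Borel sets $E\subseteq Q$. Here $s(t)=\mu(t)(Q)$ is the total population size, $B$ and $D$ are per capita birth and mortality rates, and $\gamma(q)$ is the distribution of the strategies among the offspring of a parent with strategy $q$. The fittest strategies are those with the largest carrying capacity.

Ackleh, Cleveland and Thieme \cite{ACT} obtained two main convergence results for \eqref{model}. Without mutation, solutions converge to a Dirac measure at the fittest strategy, provided that this strategy also has the largest reproduction number at all relevant population sizes \cite[Thm.~4.9]{ACT}. With small mutations, on a finite space with a unique fittest strategy, a stable equilibrium attracts all solutions in which that strategy is present \cite[Thm.~6.3]{ACT}. All their convergence results with mutation require the fittest strategies to be topologically separated from the others, which excludes a fitness peak in a continuum.

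We ask whether the second result holds on every compact strategy space. Our answer has three parts.

\begin{itemize}
\item[1)] It extends to rare mutations that mix near the fittest strategies (Theorem \ref{main}), up to a degenerate case in which the attractor is a simplex of equilibria. If the fittest strategy $\qd$ is unique, it suffices that mutants have a continuous density $k(q,q')$ with $k(\qd,\qd)>0$ (Corollary \ref{density}). If $\qd$ is also isolated, no mixing condition is needed (Corollary \ref{isolated}); this contains \cite[Thm.~6.3]{ACT}.
\item[2)] Without a mixing condition it is false, already for $Q=[0,1]$. With several fittest strategies it can fail even for finite $Q$ (Theorem \ref{periodic}).
\item[3)] For pure selection, the condition on reproduction numbers is superfluous (Theorem \ref{pure}).
\end{itemize}

The proof of \cite[Thm.~6.3]{ACT} uses the perturbation theorem of Smith and Waltman \cite{SW}, which needs a linearly stable equilibrium of the unperturbed system. On a continuum, the linearization at the Dirac measure has spectrum accumulating at zero. Even with mutation the spectral gap may vanish and the equilibrium may have an atom, as is known from \cite{Kin,BB}.

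The closest earlier results for rare mutations on a continuum are those of Calsina and Cuadrado \cite{CC}, continued in \cite{BCM}. They concern local stability. Global results are available when competition affects all strategies equally, so that the equation is linear up to normalization; see Coville \cite{Cov} and, for the case without a spectral gap, Cloez and Gabriel \cite{ClG}. For a fixed diffusion operator, \cite{Cov} also treats small perturbations of that situation, and it points out that integral mutation operators call for new tools. Coville and Girardin \cite{CoG} review the problem for strategy-dependent logistic competition. They give sufficient conditions for the local or global stability of continuous steady states, as well as counterexamples to existence and stability. To our knowledge, global convergence under rare mutations has not been proved for general rates $B(s,q)$, $D(s,q)$ on a continuum.

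Our method is to freeze the population size in the vector field at a level $\ell$ and evaluate the frozen field along a solution. The resulting signed measure solves a linear equation up to a commutator. Mixing dominates this commutator and so preserves the sign of the measure. We then move $\ell$ until it touches the range of $s$, in the spirit of the sliding method \cite{BN}.

Section \ref{sec:ass} collects assumptions and known facts. Pure selection is treated in section \ref{sec:pure}, rare mutations in section \ref{sec:rare}, and periodic solutions in section \ref{sec:per}. Section \ref{sec:con} lists what remains open.

\section{Assumptions and background material}\label{sec:ass}

The cone $\cM_+$ of finite nonnegative Borel measures on $Q$ carries the weak$^*$ topology. It is metrizable, and its closed bounded subsets are compact. We write $\|\cdot\|$ for the total variation norm and $\langle\nu,f\rangle=\int f\,d\nu$. An inequality between measures holds \emph{on $W$} if it holds for all Borel subsets of $W$.

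\subsection{Birth and Mortality Rates}

We use the three basic assumptions of \cite{ACT} throughout.

\begin{itemize}
\item[\bf (A1)] $B:[0,\infty)\times Q\to[0,\infty)$ is continuous. In $s$, it is nonincreasing and locally Lipschitz, uniformly in $q$.
\item[\bf (A2)] $D:[0,\infty)\times Q\to(0,\infty)$ is continuous. In $s$, it is nondecreasing and locally Lipschitz, uniformly in $q$.
\item[\bf (A3)] Let $\cR=B/D$. If $\cR(0,q)\ge1$, the equation $\cR(s,q)=1$ has exactly one solution $s=K(q)$. Otherwise we put $K(q)=0$.
\end{itemize}

Set $G=B-D$. Then $G(s,q)>0$ for $s<K(q)$ and $G(s,q)<0$ for $s>K(q)$, and the carrying capacity $K$ is continuous. Let
\[
\Kd=\max_Q K,\qquad \Qd=\{q\in Q: K(q)=\Kd\}.
\]
The following further assumption of \cite{ACT} is used only where it is named.

\begin{itemize}
\item[\bf (A4)] $\cR(s,\qd)>\cR(s,q)$ for all $\qd\in\Qd$, $q\notin\Qd$ and $s\in[\min K,\Kd]$.
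\end{itemize}

\subsection{Mutation Kernels and the Semiflow}

We consider kernels
\begin{equation}\label{kernel}
\gamma(q)=\bigl(1-\eps P(q,Q)\bigr)\delta_q+\eps P(q,\cdot),\qquad 0\le\eps\le1,
\end{equation}
where $q\mapsto P(q,\cdot)\in\cM_+$ is continuous and $P(q,Q)\le1$. Every weak$^*$ continuous probability kernel with $\gamma(q)(\{q\})\ge1-\eps$ for all $q$ has this form. Define
\begin{gather*}
g_s(q)=\bigl(1-\eps P(q,Q)\bigr)B(s,q)-D(s,q),\qquad M_s(q,E)=\eps B(s,q)P(q,E),\\
\nu M_s=\int_Q M_s(q,\cdot)\,\nu(dq),\qquad \nu A_s=g_s\nu+\nu M_s .
\end{gather*}
Both $g_s$ and $M_s$ are nonincreasing in $s$, and \eqref{model} becomes
\[
\mu'(t)=\mu(t)A_{s(t)} .
\]
This equation generates a continuous semiflow on $\cM_+$, and its solutions are continuously differentiable in total variation \cite{CA}, \cite[Thm.~2.4]{ACT}. Moreover $s'=\langle\mu,G(s,\cdot)\rangle$. Hence $s(t)\le\max\{s(0),\Kd\}$, and for each $\Delta>0$ we have $s(t)\le\Kd+\Delta$ after a time that depends only on $\Delta$ and on a bound for $s(0)$.

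We need two standard facts on semiflows \cite[Ch.~2]{ST}. If all orbits from a nonempty set lie in one compact set after a common time, then the $\omega$-limit set of that set is nonempty, compact and invariant, and attracts it uniformly. Here invariance means that each point lies on a solution that is defined on $\R$ and stays in the set. Also, a compact invariant set that uniformly attracts one of its neighborhoods is stable.

The next lemma adapts a known device for bounding the variation of $s$ \cite[Ch.~2]{Per}, \cite{BMP}.

\begin{lemma}\label{descent}
Let $\mu$ be a solution with $s(t)\le R$ for all $t\ge0$.
\begin{itemize}
\item[(a)] If $\eps=0$, then $s$ is eventually monotone.
\item[(b)] If $\eps>0$, then $s'(t)\ge-C_R\sqrt\eps$ for $t\ge T$. For given $B$ and $D$, the constant $C_R$ depends only on $R$, and $T$ only on $R$ and $\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $J=s'=\langle\mu,G(s,\cdot)\rangle$ is bounded and locally Lipschitz. If $J(t)<0$, then $s(t+h)<s(t)$ for small $h>0$, so $J(t+h)\ge\langle\mu(t+h),G(s(t),\cdot)\rangle$. Since $\|\mu'-G(s,\cdot)\mu\|=O(\eps)$, the Cauchy--Schwarz inequality gives
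\[
J'\ge\langle\mu,G(s,\cdot)^2\rangle-C\eps\ge J^2/R-C\eps\qquad\text{a.e.\ on }\{J<0\},
\]
with $C=C(R)$. For $\eps=0$, the function $\min\{J,0\}$ is therefore nondecreasing, which proves (a). For $\eps>0$, we have $J'\ge C\eps$ a.e.\ on $\{J\le-\sqrt{2RC\eps}\}$, which proves (b).
\end{proof}

\section{Pure Selection Dynamics}\label{sec:pure}

We first remove (A4) from \cite[Thm.~4.9]{ACT}. Under stronger hypotheses on the rates, statements of this kind are well known \cite{Per,LP}.

\begin{theorem}\label{pure}
Assume (A1)--(A3), and let $\gamma(q)=\delta_q$ and $\mu(0)=u\ne0$. Let $K_u$ be the maximum of $K$ on $\supp u$, and $Q_u$ the subset of $\supp u$ where it is attained. Then $s(t)\to K_u$, and $\mu(t)(Q\setminus O)\to0$ for every open $O\supseteq Q_u$. In particular, if $\Qd=\{\qd\}$ and $\qd\in\supp u$, then $\mu(t)\to\Kd\delta_{\qd}$.
\end{theorem}

\begin{proof}
By Lemma \ref{descent}(a), $s$ has a limit $s_\infty$. Also,
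\[
\mu(t)=\exp\Bigl(\int_0^tG(s(\tau),\cdot)\,d\tau\Bigr)u .
\]
If $s_\infty<K_u$, the mass of a small neighborhood of a point of $Q_u$ grows exponentially, which is impossible. If $F$ is compact and $K<s_\infty$ on $F$, then $\mu(t)(F)\to0$. The choice $F=\supp u$ excludes $s_\infty>K_u$. The choice $F=\supp u\setminus O$ completes the proof.
\end{proof}

\section{Rare Mutations on Compact Strategy Spaces}\label{sec:rare}

Our first hypothesis corresponds to the nondegeneracy assumption (A6) of \cite{ACT}.

\begin{itemize}
\item[\bf (H1)] $\Kd>0$, and $\partial_sG(s,q)$ exists and is jointly continuous for $s$ near $\Kd$. The function $a=-\partial_sG(\Kd,\cdot)\ge0$ is positive on $\Qd$.
\end{itemize}

Let $a_-$ and $a_+$ be the minimum and the maximum of $a$ on $\Qd$. Fix an open set $U\supseteq\Qd$, a finite measure $m$ on $U$ that is positive on all nonempty open subsets of $U$, and constants $\kappa\in(0,1]$ and $\Lambda>0$. Let $\cK$ be the class of kernels $P$ as in \eqref{kernel} that satisfy the following mixing condition.

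\begin{itemize}
\item[\bf (H2)] For all Borel sets $E\subseteq U$,
\begin{align*}
P(q,E)&\le\Lambda\,m(E) &&(q\in Q),\\
\kappa\, m(E)\le B(\Kd,q)P(q,E)&\le m(E) &&(q\in U).
\end{align*}
\end{itemize}

Nothing is required of mutants that land outside $U$. The last hypothesis holds automatically if the fittest strategy is unique.

\begin{itemize}
\item[\bf (H3)] $\kappa+a_-/a_+>1$.
\end{itemize}

\begin{theorem}\label{main}
Assume (A1)--(A3), (H1) and (H3). There exists $\eps_0>0$ such that, for all $\eps\in(0,\eps_0]$ and all $P\in\cK$, the set $\cE$ of equilibria $\nu$ of \eqref{model} with $\nu(U)>0$ has the following properties.
\begin{itemize}
\item[(a)] $\cE$ is nonempty and compact, and all its elements have the same total mass $s^*$.
\item[(b)] $\cE$ is stable and attracts every solution with $\mu(0)(U)>0$. In particular, $s(t)\to s^*$ for these solutions.
\item[(c)] We have $g_{s^*}\le0$ on $Q$ and $\int_U|g_{s^*}|^{-1}dm<\infty$, and $Z=\{g_{s^*}=0\}$ is contained in $U$. Either $\cE$ consists of one measure, which vanishes on $Z$, or $\nu\mapsto\nu|_Z/\nu(Z)$ is a bijection from $\cE$ onto the probability measures on $Z$. So, if $Z$ has at most one point, a single equilibrium attracts all solutions with $\mu(0)(U)>0$.
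\item[(d)] As $\eps\to0$, we have $s^*\to\Kd$ and $\nu(Q\setminus O)\to0$ for each open $O\supseteq\Qd$, uniformly in $P\in\cK$ and $\nu\in\cE$.
\end{itemize}
\end{theorem}

The second alternative in (c) does occur.

\begin{example}\label{condense}\rm
Let $Q$ be a closed ball in $\R^3$, let $F\subset Q$ be finite and nonempty, and put $f(q)=\operatorname{dist}(q,F)^2$. Take $B=2$ and $D=1+s+f$, and let $P(q,\cdot)=P_0$ be normalized Lebesgue measure. For small $\eps$, we have $s^*=1-2\eps$ and $Z=F$. The equilibria are the measures $\zeta+2\eps s^*f^{-1}P_0$ of total mass $s^*$, with $\zeta\ge0$ carried by $F$.
\end{example}

The proof of Theorem \ref{main} rests on three propositions. In the rest of this section, $C$ denotes constants that depend only on $B,D,U,m,\kappa,\Lambda$. All smallness conditions on $\eps$ are uniform in $P\in\cK$. Since $G(\Kd,\cdot)$ vanishes on $\Qd$ and is negative elsewhere, the open sets
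\[
U_\lambda=\{q: G(\Kd,q)>-\lambda\},\qquad\lambda>0,
\]
form a neighborhood base of $\Qd$.

\subsection{Concentration near the Fittest Strategies}

For $\eta>0$, define the compact set
\[
X_\eta=\bigl\{\nu\in\cM_+:\ |\nu(Q)-\Kd|\le\eta,\ \langle\nu,|G(\Kd,\cdot)|\rangle\le\eta\bigr\}.
\]

\begin{proposition}\label{conc}
Let $\eta>0$, and let $\eps>0$ be sufficiently small. Then for every $R>0$ there exists $T$ such that $\mu(t)\in X_\eta$ for all $t\ge T$, whenever $\mu(0)(U)\ge1/R$ and $\mu(0)(Q)\le R$.
\end{proposition}

\begin{proof}
Choose $\lambda>0$ with $U_\lambda\subseteq U$ and $\lambda(\Kd+1)\le\eta/2$. Choose a positive $\Delta<\min\{\eta,1,\Kd/2\}$ with $G(\Kd-\Delta,\cdot)\le-\lambda/2$ off $U_\lambda$. Finally, choose $b>0$ and an open set $V$ with $\Qd\subseteq V\subseteq U$ such that $G(\Kd-\Delta/2,\cdot)\ge2b$ on $V$.

By Lemma \ref{descent}(b), after a time that depends only on $\eps$ and $R$,
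\[
s\le\Kd+\Delta,\qquad s'\ge-C_0\sqrt\eps,
\]
where $C_0$ is the constant of that lemma for the bound $\Kd+1$. We restart the solution at this time. Since $\mu(U)$ decays at most exponentially, it is still bounded below in terms of $\eps$ and $R$. Put $x=\mu(V)$ and $w=\mu(Q\setminus U_\lambda)$. For small $\eps$, (H2) and the monotonicity of the rates give
\begin{align}
x'&\ge bx+\eps\kappa\,m(V)\mu(U) &&\text{when } s\le\Kd-\Delta/2,\label{xin}\\
w'&\le-\tfrac\lambda2w+C\eps &&\text{when } s\ge\Kd-\Delta.\label{win}
\end{align}
Since $x\le\Kd+1$, inequality \eqref{xin} shows that $s(t_0)>\Kd-\Delta/2$ at some time $t_0$ that is bounded in terms of $\eps$ and $R$.

We claim that $s>\Kd-\Delta$ on $[t_0,\infty)$. Otherwise let $t_1>t_0$ be the first time with $s(t_1)=\Kd-\Delta$, and put $\tau=\Delta/(2C_0\sqrt\eps)$. The lower bound on $s'$ implies that $t_1-\tau>t_0$ and
\[
\Kd-\Delta\le s\le\Kd-\Delta/2\quad\text{on }[t_1-\tau,t_1].
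\]
For small $\eps$, \eqref{win} gives $w\le\Kd/4$ on $[t_1-\tau/2,t_1]$, and so $\mu(U)\ge\Kd/4$ there. By \eqref{xin},
\[
x(t_1)\ge\frac{\eps\kappa\,m(V)\Kd}{4b}\bigl(e^{b\tau/2}-1\bigr).
\]
The right-hand side tends to infinity as $\eps\to0$. This contradiction proves the claim.

Now \eqref{win} holds for all $t\ge t_0$. After a further bounded time,
\[
\langle\mu,|G(\Kd,\cdot)|\rangle\le\lambda(\Kd+1)+C\eps/\lambda\le\eta. \qedhere
\]
\end{proof}

\subsection{A Maximum Principle for the Population Size}

Put $\vartheta=a_-/a_+$ and $\beta=(\kappa+\vartheta-1)/2$, which is positive by (H3). Let $\delta>0$ be small. Its size will be restricted finitely many times, in terms of $\beta$, $a_-$, $\Kd$ and the constants $C$. These constants do not depend on $\delta$.

Choose $\lambda\in(0,\delta/2]$ such that $W:=U_\lambda$ is contained in $U$ and $a_--\delta\le a\le a_++\delta$ on $W$. Put $V=U_{\lambda/8}$ and $c=\lambda/2$. Next choose $\rho\in(0,\delta)$ so small that, for all $s,\ell\in I:=[\Kd-\rho,\Kd+\rho]$ and all small $\eps\le\delta$,
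\begin{gather}
|g_s|\le\delta\ \text{ on }W,\qquad g_s\le-c\ \text{ off }W,\qquad g_s\ge-c/2\ \text{ on }V,\label{zones}\\
|g_s-g_\ell+(s-\ell)a|\le\delta|s-\ell|\ \text{ on }Q,\label{slope}\\
(1-\delta)\kappa\eps\, m\le M_s(q,\cdot)\le(1+\delta)\eps\, m\ \text{ on }W,\quad\text{for }q\in W.\label{doeblin}
\end{gather}
For \eqref{doeblin}, note that $B(\Kd,\cdot)\ge\kappa\, m(U)>0$ on $U$ by (H2). For every $q\in Q$, we also have
\begin{equation}\label{upper}
M_s(q,\cdot)\le C\eps\,m,\qquad |M_s(q,\cdot)-M_\ell(q,\cdot)|\le C\eps|s-\ell|\,m\qquad\text{on }W,
\end{equation}
and these two measures have norms at most $C\eps$ and $C\eps|s-\ell|$.

Finally choose $\eta\in(0,\rho/2)$ so small that, for all small $\eps$ and all $\nu\in X_\eta$ with mass $s=\nu(Q)$,
\begin{equation}\label{near}
\nu(Q\setminus W)\le\delta,\qquad\|\nu A_s\|\le\delta\rho .
\end{equation}
Then $\nu(W)\ge\Kd/2$ and $\alpha:=\langle\nu,a\rangle\ge a_-\Kd/2$. By \eqref{slope},
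\begin{equation}\label{expand}
\|\nu A_\ell-\nu A_s-(s-\ell)\,a\nu\|\le C\delta|s-\ell|,\qquad\ell\in I.
\end{equation}

\begin{proposition}\label{maxprin}
Let $\eps>0$ be sufficiently small, and let $\Omega\subseteq X_\eta$ be nonempty, compact and invariant. If the total mass attains its minimum or its maximum over $\Omega$ at $\nu$, then $\nu$ is an equilibrium.
\end{proposition}

\begin{proof}
Let $s_-$ and $s_+$ be the minimum and the maximum. We treat them together by considering a sign $\iota$ and a level $\ell$ with
\[
\iota=1,\ \ \ell\in[\Kd-\rho,s_-)\qquad\text{or}\qquad\iota=-1,\ \ \ell\in(s_+,\Kd+\rho].
\]
For $\nu\in\Omega$ with mass $s$, define
\[
\sigma=\iota(s-\ell)>0,\qquad y=\iota\,\nu A_\ell,\qquad p=y^+(W),\qquad r=\|y\|-p,
\]
where $y=y^+-y^-$ is the Jordan decomposition. Call $\ell$ \emph{good} if
\begin{equation}\label{good}
r\le\sqrt\delta\,p\quad\text{and}\quad\alpha\sigma\le(1+\sqrt\delta)\,p\qquad\text{for all }\nu\in\Omega.
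\end{equation}

\medskip\noindent\emph{Step 1: The level $\ell=\Kd-\iota\rho$ is good.}
Here $\sigma\ge\rho/2$, so \eqref{near} and \eqref{expand} give $\|y-\sigma a\nu\|\le C\delta\sigma$. Hence $r\le C\delta\sigma$ and $p\ge(\alpha-C\delta)\sigma$. This implies \eqref{good} for small $\delta$.

\medskip
In Steps 2--4, we fix a good level $\ell$ and a solution $\mu:\R\to\Omega$. We regard $s,\sigma,\alpha,y,p,r$ as functions of $t$. By \eqref{good}, $p>0$, $\sigma\le Cp$ and $\|y\|\le2p$.

\medskip\noindent\emph{Step 2: We have $y'=g_sy+S$, where}
\begin{equation}\label{source}
S\ge\eps\beta p\,m\ \text{ on }W,\qquad\|S\|\le C\eps p.
\end{equation}
Indeed, $y'=\iota\mu A_sA_\ell=yA_s+\iota\mu(A_sA_\ell-A_\ell A_s)$. Put $d=g_s-g_\ell$ and $N=M_s-M_\ell$. Expanding the commutator gives $S=yM_s+S_1+S_2+S_3$ with
\begin{align*}
S_1(E)&=\iota\int_Q\mu(dq)\int_E\bigl(d(q)-d(q')\bigr)M_\ell(q,dq'),\\
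S_2(E)&=\iota\int_Q\mu(dq)\int_E\bigl(g_\ell(q')-g_\ell(q)\bigr)N(q,dq'),\\
S_3&=\iota\,\mu(NM_\ell-M_\ell N).
\end{align*}
Each $S_i$ has norm at most $C\eps\sigma$, so $\|S\|\le C\eps p$.

Now let $E\subseteq W$. By \eqref{doeblin} and \eqref{upper},
\[
yM_s(E)\ge\eps\bigl((1-\delta)\kappa p-Cr\bigr)m(E).
\]
For $q,q'\in W$, we have $a(q')\ge\vartheta a(q)-2\delta$. So, by \eqref{slope},
\[
\iota\bigl(d(q)-d(q')\bigr)\ge-\sigma\bigl((1-\vartheta)a(q)+4\delta\bigr).
\]
The parents $q\notin W$ have total mass at most $\delta$. Therefore
\[
S_1(E)\ge-\eps\sigma\bigl((1-\vartheta)\alpha+C\delta\bigr)m(E).
\]
Since $|g_\ell|\le\delta$ on $W$, $\langle\mu,|g_\ell|\rangle\le C\delta$ and $\eps\le\delta$, \eqref{upper} gives
\[
|S_2(E)|+|S_3(E)|\le C\delta\eps\sigma\,m(E).
\]
Adding these estimates and using \eqref{good}, we obtain
\[
S(E)\ge\eps p\bigl(\kappa-(1-\vartheta)-C\sqrt\delta\bigr)m(E)\ge\eps\beta p\,m(E).
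\]

\medskip\noindent\emph{Step 3: The measure $y$ is nonnegative on $W$.}
Let $e_{\tau,t}(q)=\exp\int_\tau^tg_{s(\xi)}(q)\,d\xi$. For $\tau<t$,
\begin{equation}\label{duhamel}
y(t)=e_{\tau,t}\,y(\tau)+\int_\tau^te_{\xi,t}\,S(\xi)\,d\xi .
\end{equation}
We claim that
\begin{equation}\label{vanish}
\liminf_{\tau\to-\infty}\int_We_{\tau,t}\,dy^-(\tau)=0 .
\end{equation}

Let $\iota=1$. Then $y\ge g_\ell\mu$, so $y^-$ is carried by $\{g_\ell<0\}$. On the intersection of this set with $W$, \eqref{slope} gives $g_{s(\xi)}\le-(a_--2\delta)(s_--\ell)<0$ for all $\xi$. Since $\|y\|$ is bounded, \eqref{vanish} follows.

Let $\iota=-1$. By \eqref{doeblin}, $\mu M_s\ge\frac14\kappa\Kd\eps\,m$ on $W$. Variation of constants in the equation for the bounded solution $\mu$ therefore shows that
\begin{equation}\label{finite}
\int_{-\infty}^t\int_We_{\tau,t}\,dm\,d\tau<\infty .
\end{equation}
Since $s(\xi)<\ell$, we have $e_{\tau,t}\ge1$ on the open set $W\cap\{g_\ell>0\}$. By \eqref{finite}, this set is $m$-null and hence empty. Thus $y=-g_\ell\mu-\mu M_\ell\ge-C\eps\,m$ on $W$, and \eqref{vanish} follows from \eqref{finite}.

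Combining \eqref{source}, \eqref{duhamel} and \eqref{vanish}, we get
\begin{equation}\label{positive}
y(t)\ge\eps\beta\Bigl(\int_{-\infty}^te_{\xi,t}\,p(\xi)\,d\xi\Bigr)m\ge0\quad\text{on }W.
\end{equation}

\medskip\noindent\emph{Step 4: The inequalities \eqref{good} improve to}
\begin{equation}\label{better}
r\le\delta p,\qquad\alpha\sigma\le(1+C\delta)p .
\end{equation}
By Step 3, $p=y(W)$ and $r=|y|(Q\setminus W)$. So $p$ is differentiable, and $p'\ge-\delta p$ by \eqref{zones} and \eqref{source}. We evaluate \eqref{positive} on $V$, and we let $\tau\to-\infty$ in \eqref{duhamel} on $Q\setminus W$. With \eqref{zones}, this gives
\[
p(t)\ge\eps\beta\,m(V)\int_0^\infty e^{-c\xi/2}p(t-\xi)\,d\xi,\qquad
r(t)\le C\eps\int_0^\infty e^{-c\xi}p(t-\xi)\,d\xi .
\]
Split the last integral at $\xi=T$. On $[0,T]$ use $p(t-\xi)\le e^{\delta T}p(t)$, and on $[T,\infty)$ use the lower bound for $p(t)$. Then
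\[
r(t)\le C\Bigl(\eps Te^{\delta T}+\frac{e^{-cT/2}}{\beta\,m(V)}\Bigr)p(t).
\]
We choose first $T$ large and then $\eps$ small, independently of $\ell$ and $\Omega$, and obtain $r\le\delta p$.

Since $\sigma'=\iota(\mu A_s)(Q)$, \eqref{expand} yields
\begin{equation}\label{sigma}
|\sigma'-y(Q)+\alpha\sigma|\le C\delta\sigma .
\end{equation}
Also $|\alpha'|\le C\delta$ by \eqref{near}. Hence $h=\alpha\sigma/p\in(0,2]$ satisfies
\[
h'=h\Bigl(\frac{\alpha'}{\alpha}-\frac{p'}{p}\Bigr)+\frac{\alpha\sigma'}{p}\le\alpha\,(1+C\delta-h).
\]
Recall that $\alpha\ge a_-\Kd/2$. If $h$ exceeded $1+C\delta$ at some time, it would be unbounded in backward time. This proves \eqref{better}. By invariance, \eqref{better} holds at every point of $\Omega$.

\medskip\noindent\emph{Step 5: Sliding the level.}
The quantities $p,r,\sigma$ are Lipschitz in $\ell$, uniformly on $\Omega$. So the good levels form a closed subset of the interval of admissible levels. At a good level, $p\ge\alpha\sigma/2$ is bounded away from zero on $\Omega$, and \eqref{better} is stronger than \eqref{good} by a positive multiple of $p$. So this subset is also open. By Step 1, all admissible levels are good.

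Let $\nu\in\Omega$ have mass $s_-$, and take $\iota=1$. On a solution in $\Omega$ through $\nu$, we have $\sigma'=0$ at $\nu$. Thus \eqref{good} and \eqref{sigma} give
\[
\|\nu A_\ell\|=p+r\le3(p-r)\le3y(Q)\le C(s_--\ell).
\]
Letting $\ell\uparrow s_-$, we find $\nu A_{s_-}=0$. For $s_+$, take $\iota=-1$ and let $\ell\downarrow s_+$.
\end{proof}

\subsection{The Set of Equilibria}

We keep the constants of the previous subsection. For small $\eps$, Proposition \ref{conc} shows that $\cE$ is exactly the set of equilibria in $X_\eta$. In particular, $\cE$ is compact.

\begin{proposition}\label{equil}
Let $\eps>0$ be sufficiently small, and suppose that $\cE\ne\emptyset$. Then all elements of $\cE$ have the same mass $s^*$, and Theorem \ref{main}(c) holds.
\end{proposition}

\begin{proof}
We first eliminate the strategies outside $W$. Let $s\in I$, and let $\chi\ge0$ be a finite measure on $W$. An extension $\nu$ of $\chi$ to $Q$ satisfies $\nu A_s=0$ off $W$ if and only if $\nu=|g_s|^{-1}\nu M_s$ off $W$. There $|g_s|\ge c$, and we may assume that $M_s(q,Q)\le c/2$ for all $q$. So a Neumann series gives a unique such extension. It is nonnegative, linear in $\chi$ and nonincreasing in $s$, and $\|\nu\|\le2\|\chi\|$.

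Put $\chi H_s=(\nu M_s)|_W$. Then $H_s$ is a positive linear operator that is nonincreasing in $s$. By \eqref{doeblin} and \eqref{upper}, there are $c_1,c_2>0$, depending on $\eps$, such that
\begin{equation}\label{H}
c_1\chi(W)\,m\le\chi H_s\le c_2\chi(W)\,m\quad\text{on }W.
\end{equation}
The equation $\nu A_s=0$ is equivalent to
\begin{equation}\label{reduced}
-g_s\chi=\chi H_s .
\end{equation}
If \eqref{reduced} has a solution $\chi\ne0$, then \eqref{H} shows that $g_s<0$ $m$-a.e.\ on $W$. By continuity, $g_s\le0$ on $W$. Further, $\chi$ dominates a positive multiple of $m/|g_s|$ on $W$, and hence one of $m$.

Suppose that two equilibria in $\cE$ have masses $s_1<s_2$ and restrictions $\chi_1,\chi_2$ to $W$. By \eqref{slope}, $|g_{s_2}|\ge|g_{s_1}|+\omega$ on $W$ for some $\omega>0$. So $\chi_2$ is dominated by a multiple of $m$, and there is a least $k>0$ with $\chi_2\le k\chi_1$. But
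\[
|g_{s_2}|\chi_2=\chi_2H_{s_2}\le k\chi_1H_{s_1}=k|g_{s_1}|\chi_1 .
\]
With \eqref{zones}, this gives $\chi_2\le k\frac{\delta}{\delta+\omega}\chi_1$, a contradiction. Hence there is a common mass $s^*$.

We have also shown that $g_{s^*}\le0$, that $Z\subseteq W$ is $m$-null, and that $m^*=m/|g_{s^*}|$ is a finite measure on $W\setminus Z$. Since $|g_{s^*}|\ge c$ off $W$, the integral in (c) is finite. Define $\chi\cT=|g_{s^*}|^{-1}\chi H_{s^*}$ on $W\setminus Z$ and $\chi\cT=0$ on $Z$. Then \eqref{reduced} with $s=s^*$ reads
\[
\chi=\chi|_Z+\chi\cT,\qquad\text{where}\quad c_1\chi(W)\,m^*\le\chi\cT\le c_2\chi(W)\,m^* .
\]
Birkhoff's theorem \cite{Bir} says that a positive linear operator with such two-sided bounds is a strict contraction in Hilbert's projective metric. So $\cT$ has a nonnegative eigenmeasure $\chi_0$, which is unique up to scaling and comparable to $m^*$. Let $\varrho>0$ be its eigenvalue. For every nonzero $\zeta\ge0$, the measure $\zeta\cT$ is comparable to $\chi_0$, so $\|\zeta\cT^n\|$ is comparable to $\varrho^n$. A solution $\chi$ satisfies
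\[
\chi=\sum_{i=0}^{n-1}(\chi|_Z)\cT^i+\chi\cT^n,\qquad n\ge1 .
\]
As a nonzero solution exists, $\varrho\le1$. If $\varrho=1$, then $\chi|_Z=0$ and $\chi$ is a multiple of $\chi_0$. If $\varrho<1$, the solutions are exactly the sums $\sum_{i\ge0}\zeta\cT^i$ with $\zeta\ge0$ carried by $Z$. In both cases, the condition $\nu(Q)=s^*$ fixes the scalar factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\eps_0$ so that the three propositions apply with the number $\eta$ from \eqref{near}. The set
\[
\mathcal N_R=\{u\in\cM_+:u(U)>1/R,\ u(Q)<R\}
\]
is open, and it is nonempty for large $R$. By Proposition \ref{conc}, its $\omega$-limit set $\Omega$ is a nonempty compact invariant subset of $X_\eta$ that attracts $\mathcal N_R$ uniformly.

By Proposition \ref{maxprin}, the minimum and the maximum of the mass on $\Omega$ are attained at elements of $\cE$. By Proposition \ref{equil}, both equal $s^*$. So every point of $\Omega$ minimizes the mass, and Proposition \ref{maxprin} gives $\Omega\subseteq\cE$. For large $R$, the set $\mathcal N_R$ is a neighborhood of $\cE$ and contains any given $u$ with $u(U)>0$. This proves (a), (b) and (c). Part (d) follows from Proposition \ref{conc} with arbitrarily small $\eta$.
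\end{proof}

\subsection{A Unique Fittest Strategy}

In this subsection, we assume (A1)--(A3), (H1) and $\Qd=\{\qd\}$. Then (H3) holds for every $\kappa>0$.

\begin{corollary}\label{density}
Let $P(q,dq')=k(q,q')\,m_0(dq')$, where $m_0$ is a finite measure with full support, $k$ is continuous, and $k(\qd,\qd)>0$. Then Theorem \ref{main} applies with a suitable neighborhood $U$ of $\qd$. For small $\eps$, the set $\cE$ is a single equilibrium in each of the following cases.
\begin{itemize}
\item[(i)] $P(q,Q)=1$ for all $q$, and (A4) holds.
\item[(ii)] $Q$ is an interval, $m_0$ is Lebesgue measure, and $B$, $D$ and $P(\cdot,Q)$ are Lipschitz in $q$.
\item[(iii)] $\qd$ is an interior point of $Q\subset\R^n$, the second $q$-derivatives of $B$, $D$ and $P(\cdot,Q)$ are continuous near $(\Kd,\qd)$, and the Hessian of $G(\Kd,\cdot)$ at $\qd$ is negative definite.
\end{itemize}
\end{corollary}

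\begin{proof}
Choose $U$ so that $B(\Kd,q)k(q,q')$ is bounded away from zero on $U\times U$. Then (H2) holds with $m$ a multiple of $m_0|_U$. It remains to show that $Z$ has at most one point.

In case (i), the points of $Z$ maximize $\cR(s^*,\cdot)$. Since $\langle\nu,G(s^*,\cdot)\rangle=0$ for $\nu\in\cE$, we have $s^*\in[\min K,\Kd]$. So $Z\subseteq\{\qd\}$. In case (ii), a zero of $g_{s^*}$ in $U$ would make the integral in (c) infinite. In case (iii), for small $\eps$, the function $g_{s^*}\le0$ is strictly concave on a fixed ball around $\qd$, and this ball contains $Z$.
\end{proof}

\begin{corollary}\label{isolated}
Let $\qd$ be an isolated point of $Q$. There exists $\eps_1>0$ such that, for every weak$^*$ continuous kernel with $\gamma(q)(\{q\})\ge1-\eps_1$ for all $q$, a stable equilibrium attracts all solutions with $\mu(0)(\{\qd\})>0$.
\end{corollary}

\begin{proof}
Put $\eps=2\eps_1$ and $P(q,\cdot)=\eps^{-1}\bigl(\gamma(q)-(1-\eps)\delta_q\bigr)$. Then $P(\qd,\{\qd\})\ge1/2$. So (H2) holds with $U=\{\qd\}$, $m=B(\Kd,\qd)\delta_{\qd}$, $\kappa=1/2$ and $\Lambda=1/B(\Kd,\qd)$. Theorem \ref{main} applies, and $Z\subseteq U$ has at most one point.
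\end{proof}

\section{Periodic Solutions under Arbitrarily Rare Mutations}\label{sec:per}

We now show that neither (H2) nor (H3) can simply be dropped. Mutation is known to produce cycles in games with frequency-dependent payoffs; see, e.g., \cite{TS}. In the examples below, individuals interact only through the total population size.

\begin{theorem}\label{periodic}
\begin{itemize}
\item[(a)] Let $Q=[0,1]$, $B=2$ and $D(s,q)=1+(1+q)s$. Then (A1)--(A4) and (H1) hold, and $\Qd=\{0\}$. For every $\eps\in(0,1]$, there is a kernel \eqref{kernel} for which \eqref{model} has a nonconstant periodic solution with $\mu(t)(\{0\})>0$.
\item[(b)] Let $h\in(0,1)$. There are a finite set $Q$, rates that satisfy (A1)--(A3) and (H1) with $a_+/a_-\le1+h$, and data $U,m,\kappa,\Lambda$, with the following property. For every sufficiently small $\eps>0$, some $P\in\cK$ admits a nonconstant periodic solution with $\mu(t)(U)>0$.
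\end{itemize}
\end{theorem}

Both parts come from one construction. Given $h\in(0,1)$, fix $N\ge4$ with $\tan(\pi/N)<h/(16\pi)$. We use strategies $j=0,\dots,N-1$, read modulo $N$, and one less fit strategy $*$. Their growth rates are
\[
G_j(s)=a_j(K_j-s),\quad a_j=1+hj/N,\qquad G_*(s)=a_*(K_*-s),\quad a_*>0 .
\]
Suppose that $0<K_*<s_0\le\min_jK_j$. With $s=x_*+\sum_jx_j$, consider
\begin{equation}\label{ode}
\begin{split}
x_j'&=\Bigl(G_j(s)-l_j-\sum_{i\ne j}f_{ji}\Bigr)x_j+\sum_{i\ne j}f_{ij}x_i,\\
x_*'&=G_*(s)x_*+\sum_jl_jx_j .
\end{split}
\end{equation}

\begin{lemma}\label{hopf}
There is a constant $C$ with the following property. For every small $c>0$, there are rates $f_{ij}\in[c/C,Cc]$ and $0<l_j\le G_j(s_0)+Cc$ for which \eqref{ode} has a positive nonconstant periodic solution.
\end{lemma}

\begin{proof}
Let $\zeta=e^{2\pi\mathrm i/N}$ and $\hat a_n=\frac1N\sum_ja_j\zeta^{-jn}$. Then $\hat a_0<2$ and
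\[
|\hat a_1|=\frac{h}{2N\sin(\pi/N)}\ge\frac h{2\pi},\qquad\text{so}\quad\varrho:=\frac{|\hat a_1|}{4\hat a_0}>\tan\frac\pi N .
\]
Choose $\psi$ with $e^{-\mathrm i\psi}\hat a_1=-\mathrm i|\hat a_1|$, and put
\[
b_j=1+\tfrac12\cos(2\pi j/N+\psi),\qquad w_j=\frac{b_j}{G_j(s_0)-G_*(s_0)}>0 .
\]
Let $\omega$ be a positive parameter near $\omega_0=\sin(2\pi/N)\bigl(\varrho-\tan(\pi/N)\bigr)>0$. Define a matrix $L$ by
\[
(Lv)_j=v_{j-1}-v_j+\omega\Bigl(\frac1N\sum_iv_i-v_j\Bigr).
\]
Its off-diagonal entries are positive. Its eigenvectors are $(\zeta^{jn})_j$, with eigenvalues $z_0=0$ and $z_n=\zeta^{-n}-1-\omega$ for $1\le n\le N-1$. Set
\[
s_1=s_0-C_1c,\qquad f_{ij}=cL_{ji}\frac{w_j}{w_i},\qquad l_j=G_j(s_1)-c\sum_iL_{ij}\frac{w_i}{w_j},
\]
where the constant $C_1$ is so large that $l_j>0$. These rates obey the stated bounds, and the first equation in \eqref{ode} becomes
\[
x_j'=-a_j(s-s_1)x_j+c\,w_j\sum_iL_{ji}\,x_i/w_i .
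\]
Put $k=-G_*(s_1)>0$. There is a positive equilibrium $\hat x_j=\theta w_j$, $\hat x_*=\sum_jl_j\hat x_j/k$, where $\theta>0$ is chosen so that the total mass is $s_1$. With $x_j=\hat x_j(1+v_j)$ and $x_*=\hat x_*+\xi$, the linearization is
\[
v'=cLv-\sigma a,\qquad\xi'=-k\xi+\sum_jl_j\hat x_jv_j-a_*\hat x_*\sigma,\qquad\sigma=\xi+\sum_j\hat x_jv_j .
\]
By the determinant formula for a rank-one perturbation, its characteristic polynomial is
\[
F(\lambda)=\det(\lambda-cL)\Bigl[\lambda+k+a_*\hat x_*+\sum_j\hat x_j(\lambda+k+l_j)\bigl((\lambda-cL)^{-1}a\bigr)_j\Bigr].
\]
At $c=0$, this is $\lambda^{N-1}$ times a quadratic with positive coefficients. So two roots stay in the open left half-plane for small $c$.

To find the other $N-1$ roots, consider the polynomial $c^{1-N}F(cz)$. Its coefficients are smooth in $(c,\omega)$ up to $c=0$. There $\hat x_j(k+l_j)=\theta b_j$, and the polynomial equals
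\[
\theta\det(z-L)\sum_jb_j\bigl((z-L)^{-1}a\bigr)_j .
\]
Write $z_1=-X-\mathrm iY$, where $X=1+\omega-\cos(2\pi/N)$ and $Y=\sin(2\pi/N)$. Since $(b_j)$ contains only the Fourier modes $0$ and $\pm1$,
\[
\sum_jb_j\bigl((z-L)^{-1}a\bigr)_j=N\hat a_0\Bigl(\frac1z-\frac{\mathrm i\varrho}{z-z_1}+\frac{\mathrm i\varrho}{z-\bar z_1}\Bigr).
\]
As $X-\varrho Y=\omega-\omega_0$, the polynomial at $c=0$ is
\[
\theta N\hat a_0\,\bigl(z^2+2(\omega-\omega_0)z+X^2+Y^2\bigr)\prod_{n=2}^{N-2}(z-z_n).
\]
Thus a simple pair of nonzero roots crosses the imaginary axis with nonzero speed at $\omega=\omega_0$, while the other roots have negative real parts. By Rouch\'e's theorem and the implicit function theorem, the same is true of $F$ for small $c>0$, at a parameter value near $\omega_0$. Under these conditions, Hopf's theorem \cite{MM} provides nonconstant periodic solutions arbitrarily close to the equilibrium, for parameter values arbitrarily close to the critical one. Such solutions are positive.
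\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic}]
(a) Here $K(q)=1/(1+q)$ and $a(q)=1+q$, and the hypotheses are immediate. Take $h=\eps/2$, and apply Lemma \ref{hopf} to the strategies $q_j=hj/N$ and $q_*=1$, with $s_0=1/(1+h)$. Since $G_j(s_0)<h$, we have $l_j+\sum_{i\ne j}f_{ji}\le\eps$ for small $c$. Put
\[
P(q_j,\cdot)=\frac1{2\eps}\Bigl(l_j\delta_1+\sum_{i\ne j}f_{ji}\delta_{q_i}\Bigr),\qquad P(1,\cdot)=0,
\]
and extend $P$ to $[0,1]$ by linear interpolation in $q$. The measures carried by $\{q_0,\dots,q_{N-1},1\}$ form a forward invariant set on which \eqref{model} is \eqref{ode}. Since $q_0=0$, the assertion follows.

(b) Let $Q=\{0,\dots,N-1,*\}$, $B=3$ and $D=3-G$, with $K_j=s_0=a_*=1$ and $K_*=1/2$. Then all rates in Lemma \ref{hopf} are $O(c)$. Take $c=\eps/C_2$ with a large constant $C_2$, and put
\[
P(i,\{j\})=\frac{f_{ij}}{3\eps}\ \ (i\ne j),\qquad P(j,\{j\})=\frac12,\qquad P(j,\{*\})=\frac{l_j}{3\eps},\qquad P(*,\cdot)=0 .
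\]
The row sums are at most one. The diagonal entries do not affect $\gamma$, so \eqref{model} is \eqref{ode}. Finally, (H2) holds with $U=\{0,\dots,N-1\}$, with $m$ three times counting measure, with $\Lambda=1$, and with some $\kappa>0$ that does not depend on $\eps$.
\end{proof}

\section{Concluding Remarks}\label{sec:con}

For a unique fittest strategy, rarity of mutations alone guarantees convergence to equilibrium if that strategy is isolated. It does not do so on a continuum, where nearly optimal strategies can form long mutation cycles. A local mixing condition rules out the resulting oscillations, whether or not the equilibrium has a spectral gap.

Three questions are not settled here. First, when $\cE$ is a continuum, as in Example \ref{condense} with several points in $F$, we prove convergence of the total size and convergence to the set $\cE$, but not to one element of $\cE$. Second, Theorem \ref{periodic}(b) shows that some relation between $\kappa$ and $a_-/a_+$ is needed, but we do not claim that (H3) is the best one. Third, Theorem \ref{main} concerns rare mutations. Frequent mutations of small effect are also close to pure selection in the weak$^*$ sense. Theorem \ref{periodic}(a) excludes a theorem for all weak$^*$ small kernels, but it leaves open the case of symmetric kernels with small variance.

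\end{document}
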